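\documentclass[a4paper,12pt,leqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dep}{\mathrm{dep}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{\bfseries Optimal bounds for testing purity and symmetry
with persistent quantum memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that testing the purity of an $n$-qubit state with $k\le n$ qubits of
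quantum memory takes $\Theta(\min\{2^{n-k},2^{n/2}\})$ copies, even if the memory
stays coherent throughout the experiment. The same formula holds for telling a
unitary channel from the completely depolarizing one, and for the symmetry
distinction problem of Aharonov, Cotler and Qi. The proof combines Weingarten
calculus for unitary groups with a norm estimate for sums of partial transposes.
As an application, deciding between Dyson's three circular ensembles with $k$
ancilla qubits takes $\Theta(2^{n-k})$ coherent queries when $n/2\le k\le n$.
\end{abstract}

\section{Introduction and main results}

A basic question in quantum learning theory is how much quantum memory an
experiment needs. Several properties of an $n$-qubit state or channel can be tested
with a constant number of queries if $n$ further qubits are available, but need
exponentially many queries if there are none. One would like to know the cost with
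$k$ further qubits, for every $k$. The standard test problems, and the best bounds
known to us, are the following.
\begin{itemize}
\item Purity testing: Is a state pure or maximally mixed? Chen, Cotler, Huang and
Li \cite{CCHL} showed that this takes $\Theta(2^{n/2})$ copies without quantum
memory. With $k$ qubits of memory that are \emph{erased after every second copy},
it takes $\Theta(\min\{2^{n-k},2^{n/2}\})$ copies \cite{CGY,GHYZ}; see \cite{Li}
for purity estimation in that model. For persistent memory, which is never erased,
Arunachalam and Schatzki \cite{AS} recently obtained a lower bound
$2^{\Omega(n-k)}$.
\item Unitarity testing: Is a channel unitary or completely depolarizing? If all
qubits are measured after each query, the cost is $\Theta(2^{n/2})$ by
\cite{CWLY}, which improved on \cite{ACQ,CCHL}.
\item Symmetry distinction: Was a unitary drawn from the Haar measure on the
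unitary, the orthogonal or the symplectic group? The problem is due to Aharonov,
Cotler and Qi \cite{ACQ}. Without quantum memory, \cite{ACQ,CCHL} give the lower
bound $\Omega(2^{2n/7})$, and \cite{CCHL} gives the upper bound $O(2^n)$. The
orthogonal and unitary twirls of weakly entangled parallel inputs are compared in
\cite{Glue,REF}.
\item Dyson's threefold way: Was a unitary drawn from the circular orthogonal,
unitary or symplectic ensemble (COE, CUE or CSE)? Liu, Du, Tang, Liu, Eisert and
Roth \cite{Liu} proved the lower bound $\Omega(\min\{2^{n-k},2^{n/2}\})$ for probes
or measurements of logarithmic negativity at most $k$, and matched it for
$k\ge n/2$. They assume that only classical information is kept between queries.
\end{itemize}

Each sharp bound in this list requires the quantum registers to be measured after
one or two queries. We remove this requirement. In particular, we determine the
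complexity of the first three problems up to a constant factor for all $k$.

Let $A=\bC^d$, and let $\mathcal{C}$ be an unknown channel on $A$. A
\emph{protocol with $T$ queries} is a finite rooted tree whose leaves have depth
$T$. Each node $s$ carries a finite-dimensional Hilbert space $L_s$, with
$L_s=\bC$ at the root and at the leaves. Each inner node also carries a
finite-dimensional space $R_s$, an isometry $W_s$, and one operator $B_{s'}$ for
each child $s'$:
$$
W_s:L_s\to A\otimes R_s,\qquad B_{s'}:A\otimes R_s\to L_{s'},\qquad
\sum_{s'}B_{s'}^*B_{s'}=I.
$$
At the node $s$, the protocol applies $W_s$, then $\mathcal{C}\otimes\mathrm{id}$,
then the measurement $\{B_{s'}\}$, and moves to the observed child. Its answer is a
function of the leaf. Discarding a register amounts to measuring it and ignoring
the outcome. The tree may be chosen at random; by convexity, this can be ignored in
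lower bounds. We limit the quantum resources in two ways.
\begin{itemize}
\item A \emph{$K$-ancilla protocol} has $\dim R_s\le K$ for all $s$. The output of
one query may be fed coherently into the next. For $d=2^n$ and $K=2^k$, this covers
every computation on $n+k$ qubits, with intermediate measurements and unlimited
classical memory.
\item A \emph{$K$-memory protocol} has $\dim L_s\le K$ for all $s$. Each query may
use an arbitrarily large ancilla. For $K=1$, these are the algorithms without
quantum memory of \cite{CCHL}.
\end{itemize}
An algorithm that receives copies of the state $\mathcal{C}(e_1e_1^*)$ and has a
persistent memory of dimension $K$ is the special case $R_s=L_s$,
$W_s\xi=e_1\otimes\xi$, $\dim L_s\le K$. It belongs to both classes.

For even $d$, put
$J_0=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. The groups $O(d)$
and $Sp(d)$ are $\cG_J=\{g\in U(d)\mid gJg^\top=J\}$ with $J=I$ and $J=J_0$,
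respectively. If $U$ is Haar-distributed on $U(d)$, then $U$, $U^\top U$ and
$J_0U^\top J_0^{-1}U$ are CUE, COE and CSE matrices. Given a random unitary $V$, we
write $\bP_V$ for the law of the leaf when $V$ is drawn once and
$\mathcal{C}(\rho)=V\rho V^*$. We write $\bP_\dep$ for the law of the leaf under the
completely depolarizing channel $\rho\mapsto(\tr\rho)I/d$, and $\TV$ for total
variation distance.

\begin{thm}\label{thm:main}
Let $d,K,T$ be positive integers, with $d$ even in the symplectic cases, and put
$$
\delta=\frac{T(K+T)}{d}.
$$
\begin{enumerate}
\item Let $V$ be Haar-distributed on $U(d)$, $O(d)$ or $Sp(d)$. Then every
$K$-ancilla protocol and every $K$-memory protocol with $T$ queries satisfies
$$
\TV(\bP_V,\bP_\dep)\le 13\,\delta .
$$
For $U(d)$ and $K$-ancilla protocols, $13$ can be replaced by $3/2$.
\item Let $V$ be a COE or CSE matrix. Then every $K$-ancilla protocol with $T$
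queries satisfies $\TV(\bP_V,\bP_\dep)\le 6\,\delta$.
\end{enumerate}
\end{thm}

The \emph{complexity} of a problem is the least number of copies or queries with
which the answer is correct with probability at least $2/3$ under each hypothesis.

\begin{thm}\label{thm:complexity}
Let $n$ be sufficiently large and $0\le k\le n$. Each of the following problems has
complexity
$$
\Theta\bigl(\min\{2^{n-k},\,2^{n/2}\}\bigr),
$$
with absolute implied constants:
\begin{enumerate}
\item purity testing with $k$ qubits of persistent memory;
\item unitarity testing, both for $2^k$-ancilla and for $2^k$-memory protocols;
\item symmetry distinction, both for $2^k$-ancilla and for $2^k$-memory protocols;
\item deciding between the COE, CUE and CSE by $2^k$-ancilla protocols, provided
that $k\ge n/2$.
\end{enumerate}
In the last problem, the lower bound holds for every $k$.
\end{thm}

\begin{example}\label{ex:purity}
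Let $d=2^n$ and $K=2^k$. If $T\le\frac16\min\{d/K,\sqrt d\}$, then
$\frac32\delta\le\frac7{24}<\frac13$. Hence $T$ copies do not suffice to tell the
random pure state $Ue_1$ from $I/d$. In the other direction, consider the partial
swap test \cite{CGY,GHYZ}: measure the first $n-k$ qubits of two copies, and apply
the swap test to the remaining qubits. The event that the two strings agree and the
swap test gives the antisymmetric outcome is impossible for a pure state. For $I/d$
it has probability $(K-1)/(2d)$. So $O(d/K)$ copies suffice when $K\ge2$.
\end{example}

The proof replaces the unknown matrix by a Gaussian matrix, and then replaces the
queries one at a time by the depolarizing channel. After $t$ queries, the error in
the next replacement is $1/d$ times a sum of $t$ partially transposed operators,
each of norm at most $K$. The triangle inequality would give only the lower bound
$\sqrt{d/K}$. The main point is that the norm of the whole sum is $O(K+t)$.
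Partial transposition was used for lower bounds without quantum memory by Harrow
\cite{Harrow} and by Akresh and Beckey \cite{AB}. Hybrid arguments that follow a
persistent memory appear in \cite{CCHL}, and \cite{AS} also removes the copies one
at a time.

Section \ref{sec:prelim} compares Haar and Gaussian moments and proves the norm
estimate. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}. In
section \ref{sec:upper} we give matching protocols and deduce Theorem
\ref{thm:complexity}. Section \ref{sec:examples} works out two examples with few
queries, which explain the hypotheses of Theorem \ref{thm:main}.

\begin{remark}
As in \cite{ACQ,CCHL,Liu}, a query is a use of the channel. Inverse and controlled
queries are not part of the model.
\end{remark}

\begin{remark}
We do not determine the complexity of the fourth problem for $k<n/2$. In that range
our lower bound is $\Omega(2^{n/2})$, and we do not claim that it is optimal.
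\end{remark}

\section{Moments and partial transposes}\label{sec:prelim}

We write $e_a$ for standard basis vectors and $E_{ab}=e_ae_b^*$. The operator norm
is $\|\cdot\|$, the Hilbert--Schmidt norm is $\|\cdot\|_2$, and a contraction is an
operator of norm at most $1$. Identity operators on tensor factors are omitted.

\subsection{Gaussian matrices}

This subsection is the usual Fock space form of Wick's formula. It plays the role
that the path-recording oracle plays in \cite{MH}.

Let $G$ be a $d\times d$ matrix of independent complex Gaussian variables with
$\bE|G_{yx}|^2=1/d$. Let $\cF_t$ be the space of homogeneous polynomials of degree
$t$ in the entries of a matrix $z=(z_{yx})$, with the norm $\|f\|^2=\bE|f(G)|^2$.
Let $Z_i=Y_i\otimes X_i$, where $Y_i$ and $X_i$ are copies of $\bC^d$ that hold a
row index and a column index. By Wick's formula,
$$
u\longmapsto \Bigl(\frac{d^t}{t!}\Bigr)^{1/2}
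\sum u_{y_1x_1,\dots,y_tx_t}\,z_{y_1x_1}\cdots z_{y_tx_t}
$$
is an isometry from the symmetric subspace of $Z_1\otimes\dots\otimes Z_t$ onto
$\cF_t$. We identify these two spaces.

An element $\Phi\in A\otimes R\otimes\cF_t$ is a polynomial with values in
$A\otimes R$. We denote by $z\Phi\in A\otimes R\otimes\cF_{t+1}$ the polynomial
$z\mapsto(z\otimes I)\Phi(z)$. Let $\iota$ be the isometry that renames the factor
$A$ as $X_{t+1}$ and then adjoins the unit vector $d^{-1/2}\sum_ye_y\otimes e_y$ in
$A\otimes Y_{t+1}$. Let $\tau_i$ exchange $Z_i$ and $Z_{t+1}$, and let
$\mathrm{Sym}$ be the symmetrizer of $Z_1,\dots,Z_{t+1}$. The identification gives
\begin{equation}\label{eq:query}
z\Phi=\sqrt{t+1}\;\mathrm{Sym}\,\iota\Phi
=\frac1{\sqrt{t+1}}\Bigl(I+\sum_{i=1}^t\tau_i\Bigr)\iota\Phi .
\end{equation}
Hence, if an operator $O$ commutes with all permutations of $Z_1,\dots,Z_{t+1}$,
\begin{equation}\label{eq:expect}
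\ip{z\Phi}{Oz\Phi}
=\Bigl\langle\Phi,\ \iota^*O\Bigl(I+\sum_{i=1}^t\tau_i\Bigr)\iota\,\Phi\Bigr\rangle .
\end{equation}

Let $F_i$ exchange $A$ and $X_i$. Given $P=\sum E^A_{y'y}\otimes P_{y'y}$, where
the $P_{y'y}$ act on factors other than $A$, $Z_i$ and $Z_{t+1}$, put
$$
P^{[i]}=\sum_{y,y'}E^{Y_i}_{yy'}\otimes P_{y'y}.
$$
Thus the factor $A$ is transposed and moved to $Y_i$.

\begin{lem}\label{lem:iota}
For such $P$, we have $\iota^*P\iota=d^{-1}\tr_AP$ and
$\iota^*P\tau_i\iota=d^{-1}F_iP^{[i]}$. The first identity only requires that $P$
does not act on $Z_{t+1}$.
\end{lem}

\begin{proof}
The first identity holds because the adjoined vector has marginal $I/d$ on $A$. For
the second, it suffices to take $P=E^A_{y'y}$. Then $P\tau_i\iota$ maps
$e_x\otimes(e_v\otimes e_u)\in A\otimes Z_i$ to
$d^{-1/2}e_{y'}\otimes(e_y\otimes e_x)\otimes(e_v\otimes e_u)$, and $\iota^*$ maps
this to $d^{-1}\delta_{y'v}\,e_u\otimes(e_y\otimes e_x)$.
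\end{proof}

\subsection{Haar-distributed matrices}

Put $\kappa=\prod_{t=0}^{T-1}(1+t/d)$. The next lemma is well known; see
\cite{Harrow,SHH} for closely related estimates.

\begin{lem}\label{lem:unitary}
If $f\in\cF_T$ and $U$ is Haar-distributed on $U(d)$, then
$\bE|f(U)|^2\ge\kappa^{-1}\|f\|^2$.
\end{lem}

\begin{proof}
For $\sigma\in S_T$, let $\sigma^X$ and $\sigma^Y$ permute the factors $X_i$ and
$Y_i$, respectively. The Weingarten formula \cite{CS} states that
$$
\bE|f(U)|^2=\frac{d^T}{T!}\sum_{\sigma,\rho\in S_T}\Wg(\sigma^{-1}\rho)
\ip{f}{\sigma^Y\rho^Xf},\qquad
\Wg=\frac1{T!}\sum_{\lambda}\frac{\chi^\lambda(\mathrm{id})}{C_\lambda(d)}\chi^\lambda .
$$
Here $\lambda$ runs over the partitions of $T$ with at most $d$ rows,
$\chi^\lambda$ is the irreducible character of $S_T$, and
$C_\lambda(d)=\prod_{(i,j)\in\lambda}(d+j-i)$. Since $\sigma^Y\sigma^Xf=f$, we get
$$
\bE|f(U)|^2=\sum_\lambda\frac{d^T}{C_\lambda(d)}\|f_\lambda\|^2,
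$$
where the $f_\lambda$ are the isotypic components of $f$ under
$\sigma\mapsto\sigma^X$. If the boxes of $\lambda$ are listed row by row, the $m$th
box has $j-i\le m-1$. Therefore $0<C_\lambda(d)\le d^T\kappa$.
\end{proof}

Now let $J\in\{I,J_0\}$, and put $\omega=\sum J_{ab}\,e_a\otimes e_b$ and
$\Omega=\omega\omega^*$. The vector $\omega$ is symmetric or antisymmetric, both
partial traces of $\Omega$ equal $I$, and its partial transposes are unitary. On
$(\bC^d)^{\otimes t}$ put $\Delta_t=\sum_{i<j}\Omega_{ij}$. Its kernel is the space
of \emph{traceless} tensors. We write $\Delta_t^X$ and $\Delta_t^Y$ for the copies
of $\Delta_t$ on the factors $X_i$ and $Y_i$. The overlap with $\omega$ also governs
the comparison of orthogonal and unitary twirls in \cite{Glue,REF}.

\begin{lem}\label{lem:group}
Let $2T<d$, let $f\in\cF_T$, and let $V$ be Haar-distributed on $\cG_J$. Then
$$
\bE|f(V)|^2\ge\kappa^{-1}\Bigl(\|f\|^2
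-\frac{\ip{f}{(\Delta_T^X+\Delta_T^Y)f}}{d-2T}\Bigr).
$$
\end{lem}

\begin{proof}
Let $\pi$ be the orthogonal projection onto the traceless tensors. It is a real
matrix commuting with $S_T$ and $\cG_J$. Write $f(z)=\tr(b\,z^{\otimes T})$ with $b$
commuting with $S_T$. Then $\tilde f=\pi^X\pi^Yf$ is the polynomial
$\tr(\pi b\pi\,z^{\otimes T})$. In the Schur--Weyl decomposition
$(\bC^d)^{\otimes T}=\bigoplus_\lambda S^\lambda\otimes Q_\lambda$, we have
$b=\bigoplus I\otimes b_\lambda$ and $\pi=\bigoplus I\otimes\pi_\lambda$.

By Weyl's theorem \cite[Chapter 10]{GW}, the spaces $\pi_\lambda Q_\lambda$ are
irreducible and pairwise inequivalent representations of $\cG_J$, and none of them
occurs in the kernel of $\pi$. Schur orthogonality on $\cG_J$ and on $U(d)$ gives
\begin{align*}
\bE|f(V)|^2&\ge\sum_\lambda
\frac{(\dim S^\lambda)^2\|\pi_\lambda b_\lambda\pi_\lambda\|_2^2}{\dim\pi_\lambda Q_\lambda}\\
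&\ge\sum_\lambda
\frac{(\dim S^\lambda)^2\|\pi_\lambda b_\lambda\pi_\lambda\|_2^2}{\dim Q_\lambda}
=\bE|\tilde f(U)|^2 .
\end{align*}
This is at least $\kappa^{-1}\|\tilde f\|^2$ by Lemma \ref{lem:unitary}. As
$I-\pi^X\pi^Y\le(I-\pi^X)+(I-\pi^Y)$, it remains to show that
$\Delta_T\ge(d-2T)(I-\pi)$.

We square $\Delta_T$, as in Knabe's method for spectral gaps \cite{Knabe}. Let
$p,q$ be pairs of indices. We have $\Omega_p^2=d\,\Omega_p$, and
$\Omega_p\Omega_q\ge0$ if $p$ and $q$ are disjoint. If they share one index, then
$\omega_p^*\omega_q$ is unitary, so
$|\ip{v}{\Omega_p\Omega_qv}|\le\|\omega_p^*v\|\,\|\omega_q^*v\|$. This gives
$\Omega_p\Omega_q+\Omega_q\Omega_p\ge-\Omega_p-\Omega_q$. Each pair meets fewer than
$2T$ others, and hence $\Delta_T^2\ge(d-2T)\Delta_T$. So every nonzero eigenvalue of
$\Delta_T$ is at least $d-2T$.
\end{proof}

\subsection{Sums of partial transposes}

Like the Cotlar--Stein lemma, the following estimate is proved by expanding a high
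power.

\begin{lem}\label{lem:words}
Let $h_1,\dots,h_t:\cH\to\cH'$ be operators. Consider the products of the $h_i$ and
$h_i^*$ in which starred and unstarred factors alternate and no index occurs twice.
If all of them have norm at most $K$, then
$$
\|h_1+\dots+h_t\|\le K+2t .
$$
\end{lem}

\begin{proof}
Read a word $w$ in the letters $1,\dots,t$ from left to right, and start a new block
whenever the next letter already occurs in the current block. Let $b(w)$ be the
number of blocks and $\ell(w)$ the length of the last block. Put
$a_r=\sum_{|w|=r}K^{b(w)}\ell(w)$, so that $a_1=tK$.

Append a letter to a word with $\ell(w)=\ell$. For $\ell$ letters this starts a new
block, and for the other $t-\ell$ it lengthens the last one. Since
$$
K\ell+(t-\ell)(\ell+1)\le(K+2t)\ell,
$$
we have $a_{r+1}\le(K+2t)a_r$. Now let $H=\sum h_i$, expand $(H^*H)^m$, and bound
each block by $K$. This gives
$\|H\|^{2m}\le a_{2m}\le tK(K+2t)^{2m-1}$. Take $2m$th roots and let $m\to\infty$.
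\end{proof}

Let $M$ be a space of dimension at most $K$ with a fixed orthonormal basis. For
$h=\sum E_{ab}\otimes h_{ab}:M\otimes\cH\to M\otimes\cH'$, put
$h^\Gamma=\sum E_{ba}\otimes h_{ab}$. We call $h$ a \emph{$\Gamma$-contraction} if
$\|h^\Gamma\|\le1$. Full transposition preserves norms. So $h$ is a
$\Gamma$-contraction if and only if transposing all factors \emph{other than} $M$
turns $h$ into a contraction.

\begin{lem}\label{lem:gamma}
Let $h$ be a $\Gamma$-contraction.
\begin{enumerate}
\item We have $\|h\|\le K$.
\item The adjoint $h^*$ is a $\Gamma$-contraction. So is the product of $h$, on
either side, with a contraction of the form $I_M\otimes c$.
\item If $g$ is a $\Gamma$-contraction and $M$ is the only tensor factor on which
both $g$ and $h$ act, then $hg$ is a $\Gamma$-contraction.
\item If $h_i$ is a $\Gamma$-contraction on $M\otimes\cH_i$ for $1\le i\le t$, then
$\|\sum h_i\|\le K+2t$ on $M\otimes\cH_1\otimes\dots\otimes\cH_t$.
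\end{enumerate}
\end{lem}

\begin{proof}
Each $h_{ab}$ is a block of $h^\Gamma$, so it is a contraction. Thus each of the
$\dim M$ cyclic diagonals $\sum_aE_{a,a+j}\otimes h_{a,a+j}$ is a contraction, which
proves part 1. Part 2 is immediate. In part 3,
$(hg)^\Gamma=\sum E_{ca}\otimes h_{ab}\otimes g_{bc}=g^\Gamma h^\Gamma$. Part 4
follows from the other parts and Lemma \ref{lem:words}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{A single query}

We first show that one Gaussian query is close to the depolarizing channel,
whatever happened in the previous $t$ queries.

\begin{prop}\label{prop:step}
Let $W:L\to A\otimes R$ be an isometry, let $\Psi\in L\otimes\cF_t$, and put
$\Phi=W\Psi$. Then $\|z\Phi\|^2\le(1+t/d)\|\Psi\|^2$. Moreover, for every Hermitian
contraction $P$ on $A\otimes R$,
$$
\bigl|\ip{z\Phi}{Pz\Phi}-d^{-1}\ip{\Phi}{(\tr_AP)\Phi}\bigr|
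\le c\,\frac{K+2t}{d}\,\|\Psi\|^2,
$$
with $c=1$ if $\dim R\le K$, and with $c=4$ if $\dim L\le K$. The same estimates
hold with $z^\top\Phi$ in place of $z\Phi$.
\end{prop}

\begin{proof}
The substitution $z\mapsto z^\top$ is unitary on each $\cF_t$, so the last claim
follows from the others. By \eqref{eq:expect} and Lemma \ref{lem:iota},
$$
\ip{z\Phi}{Pz\Phi}-d^{-1}\ip{\Phi}{(\tr_AP)\Phi}=d^{-1}\ip{\Phi}{H\Phi},
\qquad H=\sum_{i=1}^tF_iP^{[i]}.
$$
The operator $H$ is Hermitian. Taking $P=I$ gives the bound on $\|z\Phi\|^2$.

Suppose that $\dim R\le K$, and take $M=R$. Then $P^{[i]}$ is a $\Gamma$-contraction
on $M\otimes Y_i$, and the unitaries $F_j$ commute with all $P^{[i]}$. By Lemma
\ref{lem:gamma}, every product of the $F_iP^{[i]}$ with distinct indices has norm at
most $K$. Lemma \ref{lem:words} gives $\|H\|\le K+2t$.

Suppose now that $\dim L\le K$. Write $W=\sum_xe_x\otimes W_x$ with $W_x:L\to R$.
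The positive operator $\sum_xW_xW_x^*$ has trace $\dim L$. Hence its spectral
projection $\Pi$ for the eigenvalues greater than $1$ has rank at most $K$. We
identify both $L$ and the range of $\Pi$ with subspaces of $M=\bC^K$, and extend
operators by zero. Put
$$
W'=\Pi W,\qquad W''=(I-\Pi)W,\qquad C_x=(I-\Pi)W_x .
$$
Since $\sum_xC_xC_x^*\le I$, the map $C=\sum_xC_x\otimes e_x^*$ from
$M\otimes\bC^d$ to $R$ is a contraction. We bound each of the four terms of
$(W'+W'')^*H(W'+W'')$ by $K+2t$.

For $W'^*HW'$, apply the first case to $\Pi P\Pi$. Next,
$$
W''^*F_iP^{[i]}W''=\sum_{x,x',y,y'}C_{x'}^*P_{y'y}C_x\otimes
E^{Y_i}_{yy'}\otimes E^{X_i}_{xx'} .
$$
Transposing $Y_i$ and $X_i$ turns this into the contraction $C^*PC$. So it is a
$\Gamma$-contraction on $M\otimes Z_i$, and part 4 of Lemma \ref{lem:gamma} bounds
$W''^*HW''$.

The two remaining terms are adjoint to each other. We have
$W'^*HW''=W'^*\sum_ih_i$, where $h_i=\Pi F_iP^{[i]}W''$ maps $M\otimes Z_i$ to
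$M\otimes A\otimes Z_i$. It factors as $h_i=g_i\nu_i$, where $\nu_i$ renames $X_i$
as $A$, and
$$
g_i=\sum_{x,y,y'}\Pi P_{y'y}C_x\otimes E^{Y_i}_{yy'}\otimes e_x^{X_i}
\ :\ M\otimes Y_i\to M\otimes Y_i\otimes X_i .
$$
Transposing the factors other than $M$ turns $g_i$ into the contraction $\Pi PC$.
Thus $g_i$ and $h_i$ are $\Gamma$-contractions. By Lemma \ref{lem:gamma}, so is the
operator $h_i^*h_j=\nu_i^*g_i^*g_j\nu_j$ on $M\otimes Z_i\otimes Z_j$ for $i\ne j$.

An alternating product with distinct indices consists of such pairs $h_i^*h_j$,
possibly with one more factor $h_l$ at the left end and one more factor $h_m^*$ at
the right end. Regard the copy of $A$ produced by $h_l$ and the copy consumed by
$h_m^*$ as different tensor factors. Then any two of these pieces share only the
factor $M$. So the product is a $\Gamma$-contraction and has norm at most $K$. Lemma
\ref{lem:words} gives $\|\sum h_i\|\le K+2t$.
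\end{proof}

\subsection{The unitary group and the circular ensembles}

Fix a protocol with $T$ queries. Put $c=1$ if it is a $K$-ancilla protocol and $c=4$
if it is a $K$-memory protocol. For a node $s$ of depth $|s|=t$, define
$\Psi_s\in L_s\otimes\cF_t$ recursively by
$$
\Psi_{\mathrm{root}}=1,\qquad \Phi_s=W_s\Psi_s,\qquad \Psi_{s'}=B_{s'}\,z\Phi_s .
$$
If $s$ is a leaf, then $\Psi_s\in\cF_T$ and $\bP_V(s)=\bE|\Psi_s(V)|^2$. By
Proposition \ref{prop:step},
\begin{equation}\label{eq:mass}
\sum_{|s|=t}\|\Psi_s\|^2\le\kappa\qquad(0\le t\le T).
\end{equation}

\begin{prop}\label{prop:hybrid}
For every set $\cE$ of leaves,
$$
\kappa^{-1}\sum_{s\in\cE}\|\Psi_s\|^2\ge\bP_\dep(\cE)-\bigl(c+\tfrac12\bigr)\delta .
$$
This remains true if $z$ is replaced by $z^\top$ in some of the queries.
\end{prop}

\begin{proof}
For a leaf $s$, put $D_s=1$ if $s\in\cE$ and $D_s=0$ otherwise. For an inner node,
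put
$$
P_s=\sum_{s'}B_{s'}^*D_{s'}B_{s'},\qquad D_s=d^{-1}W_s^*(\tr_AP_s)W_s .
$$
All these operators lie between $0$ and $I$, and $D_s$ gives the probability of
reaching $\cE$ from $s$ under the depolarizing channel. Let
$p_t=\sum_{|s|=t}\ip{\Psi_s}{D_s\Psi_s}$. Then $p_0=\bP_\dep(\cE)$,
$p_T=\sum_{s\in\cE}\|\Psi_s\|^2$, and
$$
p_{t+1}-p_t=\sum_{|s|=t}
\Bigl(\ip{z\Phi_s}{P_sz\Phi_s}-d^{-1}\ip{\Phi_s}{(\tr_AP_s)\Phi_s}\Bigr).
$$
Proposition \ref{prop:step} and \eqref{eq:mass}, which also hold for transposed
queries, give
$$
|p_T-p_0|\le\frac{c\kappa}{d}\sum_{t=0}^{T-1}(K+2t)\le c\kappa\delta .
$$
Finally, $1-\kappa^{-1}\le\log\kappa\le T^2/(2d)\le\delta/2$.
\end{proof}

By Lemma \ref{lem:unitary} and Proposition \ref{prop:hybrid},
$\bP_U(\cE)\ge\bP_\dep(\cE)-(c+\frac12)\delta$ for all $\cE$. This proves Theorem
\ref{thm:main} for $U(d)$, even when some queries are made to $U^\top$.

For the COE, we substitute $V=U^\top U$ and pass to unitary moments of twice the
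degree, as Matsumoto \cite{M1} does to compute COE moments. A $K$-ancilla protocol
with $T$ queries to $V$ becomes a $K$-ancilla protocol with $2T$ queries, made
alternately to $U$ and $U^\top$. The same holds for $V=J_0U^\top J_0^{-1}U$, with the
fixed unitaries absorbed into the protocol. If both halves of each query are
replaced by the depolarizing channel, their composition is again depolarizing, so
$\bP_\dep$ does not change. Hence
$$
\TV(\bP_V,\bP_\dep)\le\frac32\cdot\frac{2T(K+2T)}{d}\le6\delta,
$$
which is part 2 of Theorem \ref{thm:main}.

\subsection{The orthogonal and symplectic groups}

We may assume that $\delta\le1/13$. Then $T^2\le d/13$ and $2T\le d/13$. In view of
Lemma \ref{lem:group}, we must show that the tensors $\Psi_s$ are nearly traceless
on average. Put
$$
r_t=\sum_{|s|=t}\ip{\Psi_s}{(\Delta^X_t+\Delta^Y_t)\Psi_s},\qquad
q_t=\sum_{|s|=t}\sum_{i=1}^t\ip{\Phi_s}{\Omega_{AX_i}\Phi_s}.
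$$

\begin{lem}\label{lem:r}
For $0\le t<T$, we have
$r_{t+1}\le\bigl(1+\frac{t+2}{d}\bigr)\bigl(r_t+q_t+\frac{2t}{d}\kappa\bigr)$.
\end{lem}

\begin{proof}
Fix $s$ of depth $t$ and write $\Phi=\Phi_s$. The operators $W_s$ and $B_{s'}$ do
not act on the $Z_i$. So $s$ contributes $\ip{\Phi}{(\Delta_t^X+\Delta_t^Y)\Phi}$ to
$r_t$, and its children contribute
$\ip{z\Phi}{(\Delta_{t+1}^X+\Delta_{t+1}^Y)z\Phi}$ to $r_{t+1}$. We evaluate the
latter by \eqref{eq:expect}.

We have $\iota^*\Delta^X_{t+1}=\tilde\Delta\iota^*$, where
$\tilde\Delta=\Delta_t^X+\sum_i\Omega_{AX_i}$ is positive and commutes with every
$F_i$. By Lemma \ref{lem:iota} with $P=I$,
$$
\ip{z\Phi}{\Delta^X_{t+1}z\Phi}
=\Bigl\langle\Phi,\ \tilde\Delta\Bigl(I+\frac1d\sum_iF_i\Bigr)\Phi\Bigr\rangle
\le\Bigl(1+\frac td\Bigr)\ip{\Phi}{\tilde\Delta\Phi}.
$$

Next, let $\sigma_i$ exchange $Y_i$ and $Y_{t+1}$, and let $\tr'$ be the partial
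trace over $Y_{t+1}$. If $O$ acts only on $Y_1,\dots,Y_{t+1}$, the definition of
$\iota$ gives $\iota^*O\iota=d^{-1}\tr'O$ and
$\iota^*O\tau_i\iota=d^{-1}F_i\tr'(O\sigma_i)$. On these factors,
$$
\tr'\sigma_i=\tr'\Omega_{i,t+1}=I,\qquad
\tr'(\Omega_{i,t+1}\sigma_i)=\pm I,\qquad
\tr'(\Omega_{j,t+1}\sigma_i)=\Omega_{ij}\quad(j\ne i).
$$
Therefore
\begin{align*}
\iota^*\Delta_{t+1}^Y\Bigl(I+\sum_i\tau_i\Bigr)\iota
&=\Delta_t^Y+\frac tdI+\frac1d\sum_{i=1}^tF_i
\Bigl(\Delta_t^Y\pm I+\sum_{j\ne i}\Omega_{Y_iY_j}\Bigr)\\
&\le\Bigl(1+\frac{t+2}{d}\Bigr)\Delta_t^Y+\frac{2t}{d}I,
\end{align*}
because $-I\le F_i\le I$ and $F_i$ commutes with all operators on the $Y_j$. Add
the two estimates, sum over $s$, and use \eqref{eq:mass}.
\end{proof}

\begin{lem}\label{lem:q}
For $0\le t<T$, we have $q_t\le(6K+4t)\kappa$.
\end{lem}

\begin{proof}
For a $K$-memory protocol, take $M=L_s$. The partial transpose of $\Omega$ is
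unitary, so $W_s^*\Omega_{AX_i}W_s$ is a $\Gamma$-contraction on $M\otimes X_i$.
Lemma \ref{lem:gamma} and \eqref{eq:mass} give $q_t\le(K+2t)\kappa$.

For a $K$-ancilla protocol, we have to use the preceding query. Since $q_0=0$, it
suffices to bound $q_{t+1}$ for $t+1<T$. Fix $s$ of depth $t$, put $M=R_s$ and
$\Phi=\Phi_s$, and define positive operators
$$
N_j=\sum_{s'}B_{s'}^*W_{s'}^*\,\Omega_{AX_j}W_{s'}B_{s'}
\quad\text{on }A\otimes M\otimes X_j,\qquad \bar N_j=d^{-1}\tr_AN_j .
$$
The map $\xi\mapsto(W_{s'}B_{s'}\xi)_{s'}$ is an isometry. Hence transposing $X_j$
turns $N_j$ into a contraction. It follows that $\bar N_j$ and $N_j^{[i]}$
$(i\ne j)$ are $\Gamma$-contractions.

By symmetry and \eqref{eq:query}, the children of $s$ contribute to $q_{t+1}$ the
amount
\begin{equation}\label{eq:children}
(t+1)\ip{z\Phi}{N_1z\Phi}
=\Bigl\|N_1^{1/2}\Bigl(I+\sum_{i=1}^t\tau_i\Bigr)\iota\Phi\Bigr\|^2 .
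\end{equation}
The operator $\iota^*N_{t+1}\iota$ is $\bar N_{t+1}$ with $X_{t+1}$ renamed as $A$,
so its norm is at most $K$. For $t=0$, this bounds \eqref{eq:children} by
$K\|\Phi\|^2$. For $t\ge1$, it gives
$$
\|N_1^{1/2}\tau_1\iota\Phi\|^2=\ip{\iota\Phi}{N_{t+1}\iota\Phi}\le K\|\Phi\|^2 .
$$
The other terms form the vector $v=(I+\sum_{i=2}^t\tau_i)\iota\Phi$. It equals $t$
times the symmetrization of $\iota\Phi$ in $Z_2,\dots,Z_{t+1}$, and this symmetrizer
commutes with $N_1$. By Lemma \ref{lem:iota},
$$
\|N_1^{1/2}v\|^2=t\ip{\iota\Phi}{N_1v}
=t\ip{\Phi}{\bar N_1\Phi}+\frac td\sum_{i=2}^t\ip{\Phi}{F_iN_1^{[i]}\Phi}.
$$
The first term equals $\ip{\Phi}{\sum_{j=1}^t\bar N_j\Phi}$, which is at most
$(K+2t)\|\Phi\|^2$ by Lemma \ref{lem:gamma}. The second is at most
$(t^2K/d)\|\Phi\|^2\le K\|\Phi\|^2$. Thus \eqref{eq:children} is at most
$\bigl(2K+2(2K+2t)\bigr)\|\Phi\|^2$. Summing over $s$ gives
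$q_{t+1}\le(6K+4t)\kappa$.
\end{proof}

We have $r_0=0$, and $q_t+2t\kappa/d\le6(K+T)\kappa$ by Lemma \ref{lem:q}. Also
$\sum_{t<T}(t+2)\le2T^2$. So Lemma \ref{lem:r} gives
$$
\frac{r_T}{\kappa(d-2T)}\le\frac{e^{2T^2/d}\cdot6T(K+T)}{d-2T}
\le6e^{2/13}\cdot\frac{13}{12}\,\delta\le8\delta .
$$
Now sum the inequality of Lemma \ref{lem:group} over a set $\cE$ of leaves, and
apply Proposition \ref{prop:hybrid}. For $V$ Haar-distributed on $\cG_J$, we obtain
$$
\bP_V(\cE)\ge\kappa^{-1}\sum_{s\in\cE}\|\Psi_s\|^2-8\delta
\ge\bP_\dep(\cE)-13\delta .
$$
This finishes the proof of Theorem \ref{thm:main}.

\section{Matching upper bounds}\label{sec:upper}

In this section $d=2^n$ is large, $K=2^k$ and $0\le k\le n$.

\begin{prop}\label{prop:symmetry}
Symmetry distinction is solved with $O(\min\{d/K,\sqrt d\})$ queries by a protocol
that is both $K$-ancilla and $K$-memory.
\end{prop}

\begin{proof}
It suffices to decide, for each $J\in\{I,J_0\}$ and with error probability at most
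$1/6$, whether $V$ was drawn from $\cG_J$. Put $V'=J^{-1}VJ$ and
$w_{yx}=V_{yx}V'_{yx}$. If $V\in\cG_J$, then $V'=\overline V$ and
$w_{yx}=|V_{yx}|^2$.

Suppose that $V$ is Haar-distributed on one of the other two groups. Each column of
$V$ is uniform on the real or complex unit sphere, and the entries of $V'$ are
entries of $V$ up to sign. The Cauchy--Schwarz inequality gives
$\bE|w_{yx}|^2\le3/d^2$. Moreover,
\begin{equation}\label{eq:orth}
\bE[w_{yx}\overline{w_{y'x'}}]=0\qquad
\text{unless $y\equiv y'$ and $x\equiv x'$ modulo $d/2$.}
\end{equation}
To see this, fix $a\le d/2$. If $J=I$, the group contains the diagonal matrix with
$\sqrt{-1}$ and $-\sqrt{-1}$ in the positions $a$ and $a+d/2$, and $1$ elsewhere. If
$J=J_0$, it contains the diagonal matrix with $-1$ in the position $a$, and $1$
elsewhere. Multiplying $V$ by this matrix on the left changes the sign of exactly
the rows $a$ and $a+d/2$ of $w$. Right multiplication does the same for the columns.

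The first test needs no quantum memory. Anshu, Landau and Liu \cite{ALL} showed that
$\tr(\rho\sigma)$ can be estimated to any constant accuracy and confidence by
measuring $O(\sqrt d)$ copies of $\rho$ and $\sigma$ one at a time. Conjugating the
measurements on the second state gives an estimate of $\tr(\rho\overline\sigma)$. For
the states $Ve_1$ and $V'e_1$, this quantity is $|\sum_yw_{y1}|^2$. It equals $1$ if
$V\in\cG_J$. Otherwise its mean is at most $6/d$ by \eqref{eq:orth}, and Markov's
inequality applies. So $O(\sqrt d)$ queries suffice.

The second test is used when $K\ge\sqrt d$. We may assume that $K\le d/2$. Apply $V$
to the first half of $K^{-1/2}\sum_{x\le K}e_x\otimes e_x$, and measure the output
in the standard basis, with outcome $y$. Move the second half into $A$, apply $V'$,
and measure again. The outcome is again $y$ with probability
\begin{equation}\label{eq:echo}
p(V)=\frac1K\sum_{y=1}^d\Bigl|\sum_{x=1}^Kw_{yx}\Bigr|^2 .
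\end{equation}
If $V\in\cG_J$, the inner sums add up to $K$, so $p(V)\ge K/d$. Otherwise
$\bE[p(V)]\le3/d$ by \eqref{eq:orth}. Repeat the experiment $3d/K$ times. In the
first case a coincidence occurs with probability at least $1-e^{-3}$, and in the
second with probability at most $9/K$.
\end{proof}

The next protocol is a version of the exchange test of \cite{Liu}. We include it to
check that an ancilla of dimension $K$ is enough.

\begin{prop}\label{prop:dyson}
If $K\ge2$, then a $K$-ancilla protocol decides between the COE, CUE and CSE with
$O(d/K)$ queries.
\end{prop}

\begin{proof}
Let $S$ be $V$ or $J_0^{-1}V$, and put $S_\pm=(S\pm S^\top)/2$. Choose a uniformly
random set $\Lambda$ of $K$ indices, and apply $S$ to the first half of
$K^{-1/2}\sum_{x\in\Lambda}e_x\otimes e_x$. Measure whether the result lies in the
symmetric $(+)$ subspace of $\bC^\Lambda\otimes\bC^\Lambda$, in the antisymmetric
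$(-)$ subspace, or in the complement of both. Given $\Lambda$, the outcome $\pm$ has
probability $K^{-1}\sum_{x,y\in\Lambda}|(S_\pm)_{yx}|^2$. This vanishes if
$S_\pm=0$, and its mean over $\Lambda$ is at least $(K-1)\|S_\pm\|_2^2/d^2$.

For the COE we have $V_-=0$, and for the CSE we have $(J_0^{-1}V)_+=0$. Consider the
four other combinations of an ensemble and a choice of $S$. The formulas of
\cite{M1,M2} in degree one read
$$
\bE[Q_{ab}\overline{Q_{a'b'}}]
=\frac{\delta_{aa'}\delta_{bb'}\pm\delta_{ab'}\delta_{ba'}}{d\pm1},
$$
with the upper sign for $Q=U^\top U$ and the lower sign for $Q=U^\top J_0^{-1}U$.
Hence $\bE\tr(S\overline S)=d/(d\pm1)$ when $S$ is $J_0^{-1}Q$ or $J_0Q$. For the
CUE this mean is $1$. As $\|S_\pm\|_2^2=(d\pm\tr(S\overline S))/2$, all four cases
give $\bE\|S_\pm\|_2^2\ge d/2-1$.

The map $U\mapsto\|S_\pm\|_2$ is $2$-Lipschitz for the Hilbert--Schmidt metric, so
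its variance is $O(1/d)$ by concentration on $U(d)$ \cite[Theorem 5.17]{Meckes}.
Thus $\|S_\pm\|_2^2\ge d/4$ with probability $1-o(1)$. After $O(d/K)$ repetitions,
with probability at least $2/3$, the outcome $-$ has been seen for $V$ unless the
ensemble is the COE, and the outcome $+$ has been seen for $J_0^{-1}V$ unless it is
the CSE.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complexity}]
A successful protocol separates any two hypotheses by at least $1/3$ in total
variation. For purity and unitarity, we apply this to the state $Ue_1$ and the
unitary $U$, with $U$ Haar-distributed. In all four problems, Theorem \ref{thm:main}
and the triangle inequality give $26\,T(K+T)/d\ge1/3$. Hence
$T=\Omega(\min\{d/K,\sqrt d\})$.

Purity can be tested with $O(\sqrt d)$ copies and no quantum memory \cite{CCHL}, and
with $O(d/K)$ copies by Example \ref{ex:purity} if $K\ge2$. Applying these tests to
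$\mathcal{C}(e_1e_1^*)$ tests unitarity. The other upper bounds are Propositions
\ref{prop:symmetry} and \ref{prop:dyson}.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
(One query.) Let $K\le d$. Apply the channel to half of
$K^{-1/2}\sum_{x\le K}e_x\otimes e_x$, and measure the projection onto the
antisymmetric subspace of $\bC^K\otimes\bC^K$. This outcome has probability $0$ for
a COE matrix and $(K-1)/(2d)$ for the depolarizing channel. So the term $K/d$ in
Theorem \ref{thm:main} is present already for $T=1$. With $K=d$, we obtain a
$1$-memory protocol with constant advantage. This is why part 2 of the theorem is
stated for $K$-ancilla protocols only.
\end{example}

\begin{example}
(Two queries.) Let $V$ be Haar-distributed on $O(d)$, and take $J=I$ and $K\le d$ in
\eqref{eq:echo}. Each inner sum has the beta distribution with parameters $K/2$ and
$(d-K)/2$ (it equals $1$ if $K=d$). Hence
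$$
\bE[p(V)]=\frac dK\cdot\frac{K(K+2)}{d(d+2)}=\frac{K+2}{d+2},
$$
whereas the depolarizing channel gives a coincidence with probability $1/d$. The
first query of this protocol has $\dim L_s=1$, and the second has $\dim R_s=1$, even
for $K=d$. So in Theorem \ref{thm:main} one cannot choose between the two
restrictions separately at each query.
\end{example}

\begin{thebibliography}{99}

\bibitem{ACQ} D. Aharonov, J. Cotler and X.-L. Qi,
Quantum algorithmic measurement, Nat. Commun. 13 (2022), 887.

\bibitem{AB} O. Akresh and J. Beckey,
Tight bounds for purity and product testing from partial transposition,
arXiv:2608.27217.

\bibitem{ALL} A. Anshu, Z. Landau and Y. Liu,
Distributed quantum inner product estimation, Proc. STOC 2022.

\bibitem{AS} S. Arunachalam and L. Schatzki,
Optimal stabilizer testing and learning with limited quantum memory,
arXiv:2607.02444.

\bibitem{CWLY} K. Chen, Q. Wang, P. Long and M. Ying,
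Unitarity estimation for quantum channels, arXiv:2212.09319.

\bibitem{CCHL} S. Chen, J. Cotler, H.-Y. Huang and J. Li,
Exponential separations between learning with and without quantum memory,
Proc. FOCS 2021; arXiv:2111.05881.

\bibitem{CGY} S. Chen, W. Gong and Q. Ye,
Optimal tradeoffs for estimating Pauli observables,
Proc. FOCS 2024; arXiv:2404.19105.

\bibitem{CS} B. Collins and P. \'Sniady,
Integration with respect to the Haar measure on unitary, orthogonal and symplectic
group, Comm. Math. Phys. 264 (2006), 773--795.

\bibitem{GHYZ} W. Gong, J. Haferkamp, Q. Ye and Z. Zhang,
On the sample complexity of purity and inner product estimation, arXiv:2410.12712.

\bibitem{GW} R. Goodman and N. R. Wallach,
Symmetry, Representations, and Invariants, Springer, 2009.

\bibitem{Glue} L. Grevink, J. Haferkamp, M. Heinrich, J. Helsen, M. Hinsche,
T. Schuster and Z. Zimbor\'as,
Will it glue? On short-depth designs beyond the unitary group, arXiv:2506.23925.

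\bibitem{Harrow} A. W. Harrow,
Approximate orthogonality of permutation operators, with application to quantum
information, Lett. Math. Phys. 114 (2024).

\bibitem{Knabe} S. Knabe,
Energy gaps and elementary excitations for certain VBS-quantum antiferromagnets,
J. Stat. Phys. 52 (1988), 627--638.

\bibitem{Li} Z. Li, M. Liu, C. Tian, S. Qin and J. C. S. Lui,
Optimal sample complexity of purity estimation and purest state identification with
limited quantum memory, arXiv:2611.36429.

\bibitem{Liu} Z. Liu, Z. Du, Y. Tang, Z.-W. Liu, J. Eisert and I. Roth,
Efficient certification of time-reversal symmetry requires entanglement,
arXiv:2610.01555.

\bibitem{MH} F. Ma and H.-Y. Huang,
How to construct random unitaries, Proc. STOC 2025.

\bibitem{M1} S. Matsumoto,
General moments of matrix elements from circular orthogonal ensembles,
Random Matrices Theory Appl. 1 (2012).

\bibitem{M2} S. Matsumoto,
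Weingarten calculus for matrix ensembles associated with compact symmetric spaces,
Random Matrices Theory Appl. 2 (2013).

\bibitem{Meckes} E. S. Meckes,
The Random Matrix Theory of the Classical Compact Groups,
Cambridge University Press, 2019.

\bibitem{REF} A. Raza, J. Eisert and B. Fefferman,
Distinctness threshold for pseudorandom unitaries, arXiv:2609.03065.

\bibitem{SHH} T. Schuster, J. Haferkamp and H.-Y. Huang,
Random unitaries in extremely low depth, Science 389 (2025).

\end{thebibliography}

\end{document}
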